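\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rinf}{\mathbb{R}\cup\{+\infty\}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hf}{\mathcal{H}_f}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\title{Uniquely Representable Monotone Operators:\\ Short Proofs of the Characterization Theorems}
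\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Armeniakos and Daniilidis proved that a maximal monotone operator which is $3$-monotone and has only one representative function is a subdifferential. In Radon--Nikod\'ym spaces, under two interiority assumptions, they also determined the convex functions that occur. We give short proofs of both theorems, and of the finite-dimensional version of the second. The proofs use basic convex analysis and the definition of dentability, and need neither differentiability theory nor a compactness argument. The same tools show that none of the three assumptions can be omitted.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$, and let $A:X\rightrightarrows X^*$ be a maximal monotone operator with graph $\Gr(A)$ and range $\im A$. A \emph{representative function} of $A$ is a convex, norm lower semicontinuous (lsc) function $h:X\times X^*\to\Rinf$ such that $h(x,x^*)\ge\pr{x}{x^*}$ everywhere, with equality on $\Gr(A)$. These functions form the \emph{Fitzpatrick family} $\F_A$. Fitzpatrick \cite{Fitz} showed that $\F_A$ has a least element, namely
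\begin{equation}\label{eq:F}
F_A(x,x^*)=\sup_{(a,a^*)\in\Gr(A)}\bigl\{\pr{x-a}{a^*}+\pr{a}{x^*}\bigr\}.
\end{equation}
The subdifferential of a proper convex lsc function $f$ is maximal monotone \cite{RockMax}, and its Fitzpatrick family also contains
\[
\Phi_f(x,x^*)=f(x)+f^*(x^*).
\]

The operator $A$ is \emph{uniquely representable} if $\F_A=\{F_A\}$. Early examples were the subdifferentials of sublinear functions and of indicator functions \cite{BBBRW}, and skew linear operators \cite{BWY}. Armeniakos and Daniilidis \cite{AD} then obtained the following two characterizations, in which $\sigma_S$ and $i_S$ stand for the support and indicator functions of a set $S$.

\begin{thmA}
A uniquely representable maximal monotone operator $A$ is $3$-monotone if and only if it is cyclically monotone. In that case, for each $v^*\in\im A$, the function $F_A(\cdot,v^*)$ is proper, convex and lsc, and its subdifferential is $A$.
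\end{thmA}

\begin{thmB}
Suppose that $X$ has the Radon--Nikod\'ym property, that $f:X\to\Rinf$ is proper, convex and lsc, and that $\dom f$ and $\dom f^*$ have nonempty interiors. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\partial f$ is uniquely representable.
\item[\rm(ii)] There are a nonempty closed convex set $K\subseteq X$, a closed convex cone $C\subseteq X$, a $w^*$-closed convex set $\V\subseteq X^*$ with $0\in\V\perp K-K$, and $\bar x^*\in X^*$, $c\in\R$, such that
\begin{equation}\label{eq:form}
f(x)=\sigma_\V(x-\hat x)+i_{\overline{K+C}}(x)+\pr{x}{\bar x^*}+c\qquad(x\in X,\ \hat x\in K).
\end{equation}
\end{itemize}
\end{thmB}

\noindent\textit{Contributions.} We give simpler proofs of both theorems. The only earlier proofs that we know are those of \cite{AD}.

There, Theorem~A is derived from the greatest element of $\F_A$, its marginal functions and their conjugates. Here it follows from the equality of $F_A$ with the Fitzpatrick function of order three.

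For (i)$\Rightarrow$(ii) in Theorem~B, the proof in \cite{AD} starts from Collier's differentiability theorem \cite{Collier} and shows by weak$^*$ compactness that the supremum in \eqref{eq:F} is attained at suitable points. It then describes the subgradients at boundary points through a structure theorem of Borwein and Yao \cite{BY}, computes $f^*$, and returns to $f$ by conjugation. We keep the sets $K$ and $\V$ of \cite{AD} and the inclusion that links them (Lemma~\ref{lem:apex}). We obtain this inclusion from one inequality along a segment, so no maximizer is needed. The cone $C$ is then found inside $X$: the set $U=\inte(\dom f)$ satisfies $2U\subseteq K+U$, and iterating this inclusion gives $U\subseteq K+C$.

For (ii)$\Rightarrow$(i), the proof in \cite{AD} determines $\dom F_{\partial f}$ and verifies both an $\varepsilon$-subdifferential criterion and a compatibility condition on lsc envelopes. We bound every representative function directly, using one point and two rays of $\Gr(\partial f)$.

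We also recover the finite-dimensional theorem of \cite{AD}, which has no interiority assumptions. Finally, two examples show that none of the three assumptions of Theorem~B can be deleted in general, a question raised in \cite[Remark~4.15]{AD}.

\medskip
\noindent\textit{Organization of the paper.} Section~2 lists the textbook results that we use and proves two known lemmas. Theorem~A is proved in Section~3, and Theorem~B in Sections~4.1 and~4.2. Sections~4.3 and~4.4 contain the finite-dimensional case and the examples.

\section{Preliminaries}

Topological terms refer to the norm unless $w^*$ is written. Cones contain the origin, and $C^\circ$ is the set of functionals that are nonpositive on the cone $C$. The function $f:X\to\Rinf$ is always proper, convex and lsc.

\medskip
\noindent\textbf{Convex functions.} We write
\[
G=\Gr(\partial f),\qquad U=\inte(\dom f),\qquad \Omega=\inte(\dom f^*),
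\]
\[
D(x,x^*)=f(x)+f^*(x^*)-\pr{x}{x^*}.
\]
Thus $D\ge0$, the zero set of $D$ is $G$, and $\inf_x D(x,x^*)=0$ for $x^*\in\dom f^*$. We use the following standard results \cite{Phelps,RockBook,Zal}.
\begin{itemize}
\item[(F1)] A proper convex lsc function on a Banach space is locally Lipschitz and subdifferentiable on the interior of its domain. This interior, if nonempty, is dense in the domain.
\item[(F2)] (Br\o ndsted--Rockafellar) If $D(x,x^*)\le\varepsilon^2$ with $\varepsilon>0$, there is $(a,a^*)\in G$ with $\|a-x\|\le\varepsilon$ and $\|a^*-x^*\|\le\varepsilon$. Hence $\im\partial f$ is dense in $\dom f^*$.
\item[(F3)] (Fenchel duality) Let $g_1,g_2$ be proper, convex, lsc and finite at a common point. If one of them is continuous there, then $(g_1+g_2)^*$ is the infimal convolution
\[
(g_1^*\,\square\, g_2^*)(x^*)=\inf_{v^*}\{g_1^*(v^*)+g_2^*(x^*-v^*)\}.
\]
In finite dimensions, without continuity, $(g_1+g_2)^*$ is the lsc envelope of $g_1^*\,\square\, g_2^*$.
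\end{itemize}

\noindent\textbf{Monotone operators.} An operator is \emph{$n$-monotone} if $\sum_{j=1}^n\pr{a_{j+1}-a_j}{a_j^*}\le0$ for any $n$ points $(a_j,a_j^*)$ of its graph, where $a_{n+1}=a_1$. It is \emph{cyclically monotone} if this holds for all $n$, as it does for subdifferentials.

Substituting $\pr{a}{a^*}=f(a)+f^*(a^*)$ in \eqref{eq:F} gives the following form of \cite[Lemma~4.9]{AD}: for $(z,y^*)\in\dom\Phi_f$,
\begin{equation}\label{eq:gap}
\Phi_f(z,y^*)-F_{\partial f}(z,y^*)=\inf_{(a,a^*)\in G}\bigl\{D(z,a^*)+D(a,y^*)\bigr\}.
\end{equation}

We may translate $f$ and add continuous affine functions to it whenever convenient. Indeed, if $g(x)=f(x+p)-\pr{x}{p^*}-\gamma$, then $\Gr(\partial g)=G-(p,p^*)$. Translating $h-\pr{\cdot}{\cdot}$ accordingly gives a bijection $\F_{\partial f}\to\F_{\partial g}$, which sends $F_{\partial f}$ to $F_{\partial g}$ and $\Phi_f$ to $\Phi_g$. The assumptions of Theorem~B and its condition (ii) are preserved as well.

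\medskip
\noindent\textbf{The Radon--Nikod\'ym property.} We use this property (RNP) in its geometric form: for every nonempty bounded set $S\subseteq X$ and every $\varepsilon>0$, some slice $\{x\in S:\pr{x}{u^*}>\alpha\}$ is nonempty and has diameter less than $\varepsilon$.

For $y^*\in\dom f^*$, a point $k$ is a \emph{strong minimizer} of $f-y^*$ if $D(x_n,y^*)\to0$ implies $x_n\to k$. Lower semicontinuity then gives $D(k,y^*)=0$.

\medskip
\noindent\textbf{Two auxiliary lemmas.} The first is a version of the coincidence principle of \cite{BD}.

\begin{Lem}\label{lem:dense}
Let $O$ be a nonempty open convex subset of a Banach space, let $g$ be proper, convex, lsc and finite on $O$, and let $h$ be lsc. If $h\le g$ on a dense subset of $O$, then $h\le g$ on $\overline O$.
\end{Lem}

\begin{proof}
Since $g$ is continuous on $O$, we have $h\le g$ on $O$. For $x\in\overline O$, $y\in O$ and $0<t<1$, the point $(1-t)x+ty$ lies in $O$, so $h((1-t)x+ty)\le(1-t)g(x)+tg(y)$. Let $t\to0$.
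\end{proof}

The second is our only use of the RNP. Its statement goes back to Collier \cite{Collier} and Stegall \cite{Stegall}. We prove it by Kenderov's slicing argument for monotone operators \cite{Kenderov}; see also \cite[Chapter~2]{Phelps}.

\begin{Lem}\label{lem:strong}
If $X$ has the RNP, then $f-y^*$ has a strong minimizer for all $y^*$ in a dense subset of $\Omega$.
\end{Lem}

\begin{proof}
Put $T=(\partial f)^{-1}$. It suffices to find such a $y^*$ in any open ball $B_0\subseteq\Omega$ on which $f^*$ is Lipschitz. The set $T(B_0)$ consists of subgradients of $f^*$ at points of $B_0$, so it is bounded.

Given an open ball $B_{n-1}\subseteq B_0$, the set $T(B_{n-1})$ is nonempty by (F2). Choose a nonempty slice $\{b\in T(B_{n-1}):\pr{b}{u^*}>\alpha\}$ of diameter less than $1/n$. Take $a$ in this slice, $a^*\in\partial f(a)\cap B_{n-1}$, and $t>0$ with $z^*=a^*+tu^*\in B_{n-1}$. For $(b,b^*)\in G$, the inequality $\pr{b-a}{b^*-a^*}\ge0$ gives
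\[
\pr{b}{u^*}\ge\pr{a}{u^*}-t^{-1}\|b-a\|\,\|b^*-z^*\|.
\]
As $T(B_0)$ is bounded, $T$ maps every sufficiently small ball about $z^*$ into the slice. We obtain an open ball $B_n$ with $\overline{B_n}\subseteq B_{n-1}$, $\diam B_n<1/n$ and $\diam T(B_n)<1/n$.

Let $y^*\in\bigcap_nB_n$, and suppose that $D(x_j,y^*)\to0$. By (F2) there are $(a_j,a_j^*)\in G$ with $a_j-x_j\to0$ and $a_j^*\to y^*$. For each $n$, the points $a_j$ eventually lie in $T(B_n)$, so $(x_j)$ is Cauchy. Interlacing two such sequences shows that they have the same limit.
\end{proof}

\section{Case of $3$-Monotone Operators}

The function $h$ below is the Fitzpatrick function of order three of \cite{BBBRW}, written in the recursive form of \cite{BBW}.

\begin{proof}[Proof of Theorem~A]
Cyclic monotonicity includes $3$-monotonicity. Conversely, let $A$ be $3$-monotone and put
\begin{align*}
h(x,x^*)&=\sup_{(a,a^*)\in\Gr(A)}\bigl\{\pr{x-a}{a^*}+F_A(a,x^*)\bigr\}\\
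&=\sup_{(a,a^*),(b,b^*)\in\Gr(A)}\bigl\{\pr{x-a}{a^*}+\pr{a-b}{b^*}+\pr{b}{x^*}\bigr\}.
\end{align*}
This function is convex and lsc. Taking $(b,b^*)=(a,a^*)$ gives $h\ge F_A\ge\pr{\cdot}{\cdot}$, while $3$-monotonicity says that $h\le\pr{\cdot}{\cdot}$ on $\Gr(A)$. Hence $h\in\F_A$, and so $h=F_A$.

For $v^*\in\im A$, the function $g=F_A(\cdot,v^*)$ is convex and lsc. It is proper because it is finite on $A^{-1}v^*$. The equality $h=F_A$ yields
\[
g(x)\ge g(a)+\pr{x-a}{a^*}\qquad\text{for all }x\in X,\ (a,a^*)\in\Gr(A).
\]
Thus $\partial g$ is a monotone extension of $A$. By maximality $A=\partial g$, which is cyclically monotone.
\end{proof}

\section{Case of Subdifferentials}

\subsection{The Structure Forced by Unique Representation}

If $\partial f$ is uniquely representable, then $F_{\partial f}=\Phi_f$, and this equality is all that we use. The first lemma corresponds to \cite[Corollary~4.3]{AD}.

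\begin{Lem}\label{lem:apex}
Suppose that $F_{\partial f}=\Phi_f$, and let $k$ be a strong minimizer of $f-y^*$. Then $\partial f(x)\subseteq\partial f(k)$ for every $x\in U$.
\end{Lem}

\begin{proof}
Write $x=(1-t)z+tk$ with $z\in\dom f$ and $0<t<1$. By \eqref{eq:gap} there are $(a_n,a_n^*)\in G$ with $D(z,a_n^*)\to0$ and $D(a_n,y^*)\to0$. In particular $a_n\to k$. The affine minorant $\pr{\cdot}{a_n^*}-f^*(a_n^*)$ of $f$ gives
\[
f\bigl((1-t)z+ta_n\bigr)\ge(1-t)\bigl(f(z)-D(z,a_n^*)\bigr)+tf(a_n).
\]
Since $f$ is continuous at $x$ and lsc at $k$, we get $f(x)\ge(1-t)f(z)+tf(k)$. For $x^*\in\partial f(x)$ this reads $0=D(x,x^*)\ge(1-t)D(z,x^*)+tD(k,x^*)$, whence $D(k,x^*)=0$.
\end{proof}

\begin{Prop}\label{prop:nec}
Under the assumptions of Theorem~B, the equality $F_{\partial f}=\Phi_f$ implies {\rm(ii)}.
\end{Prop}

\begin{proof}
After subtracting an affine function, we may assume that $\min f=0$ and that the minimum is attained in $U$. Let $Z$ be the set of strong minimizers of the functions $f-y^*$, $y^*\in\Omega$. It is nonempty by Lemma~\ref{lem:strong}. Put
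\[
K=\overline{\mathrm{conv}}\,Z,\qquad
\V=\overline{\mathrm{conv}}^{\,w^*}\partial f(U),\qquad
C=\{d\in X:\overline U+\R_+d\subseteq\overline U\}.
\]
Then $0\in\V$, and $C$ is a closed convex cone, the recession cone of $\overline U$.

\smallskip
\noindent\textit{Step 1. We have $f=0$ on $K$, $\V\perp K-K$, and, for each $\hat x\in K$,}
\begin{equation}\label{eq:supp}
f=\sigma_\V(\cdot-\hat x)\ \text{ on }\overline U,\qquad f^*=\sigma_K\ \text{ on }\overline\Omega.
\end{equation}
Lemma~\ref{lem:apex} says that $Z\times\partial f(U)\subseteq G$. As $0\in\partial f(U)$, the function $f$ vanishes on $Z$, hence on $K$. Each $x^*\in\partial f(U)$ therefore takes the constant value $f^*(x^*)$ on $Z$, hence on $K$. This gives $\V\perp K-K$ and
\[
\sigma_\V(x-\hat x)=\sup_{x^*\in\partial f(U)}\{\pr{x}{x^*}-f^*(x^*)\}\le f(x),
\]
with equality for $x\in U$. Likewise $\sigma_K(y^*)=\sup_{k\in Z}\{\pr{k}{y^*}-f(k)\}\le f^*(y^*)$, with equality on a dense subset of $\Omega$ by Lemma~\ref{lem:strong}. Lemma~\ref{lem:dense} now gives \eqref{eq:supp}.

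\smallskip
\noindent\textit{Step 2. If $x\in U$, then $2x\in K+U$.}
Otherwise, separating $2x$ from the open convex set $K+U$, we find $u^*\ne0$ with
\[
\sigma_K(u^*)+\sigma_U(u^*)\le2\pr{x}{u^*}.
\]
Thus $\sigma_U(u^*)$ is finite. It exceeds $\pr{x}{u^*}$ because $U$ is open, so $\sigma_K(u^*)<\pr{x}{u^*}$. Since $f\ge i_{\overline U}$, we have $f^*\le\sigma_U$, and hence $tu^*\in\dom f^*\subseteq\overline\Omega$ for all $t>0$. By \eqref{eq:supp},
\[
t\pr{x}{u^*}-f(x)\le f^*(tu^*)=t\sigma_K(u^*),
\]
which fails for large $t$.

\smallskip
\noindent\textit{Step 3. We have $\overline U=\overline{K+C}$.}
Clearly $K+C\subseteq\overline U$. Given $x_0\in U$, Step~2 provides $k_j\in K$ and $x_j\in U$ with $2x_{j-1}=k_j+x_j$ for all $j\ge1$. By \eqref{eq:supp} with $\hat x=k_j$, we also have $2f(x_{j-1})=f(x_j)=f(k_j)+f(x_j)$.

The function $f^*$ is bounded above, by $\beta$ say, on a ball with centre $y^*$ and radius $r>0$. So $\psi=f-y^*+\beta$ satisfies $\psi\ge r\|\cdot\|$. As $\psi-f$ is affine, induction gives
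\[
x_0=\sum_{j=1}^n2^{-j}k_j+2^{-n}x_n,\qquad
\psi(x_0)=\sum_{j=1}^n2^{-j}\psi(k_j)+2^{-n}\psi(x_n)\ge r\sum_{j=1}^n2^{-j}\|k_j\|.
\]
Hence $\sum_j2^{-j}k_j$ converges to some $k\in K$, and $2^{-n}x_n\to d:=x_0-k$. For $q\in\overline U$ and $s\ge0$,
\[
q+sd=\lim_n\bigl[(1-s2^{-n})q+s2^{-n}x_n\bigr]\in\overline U.
\]
So $d\in C$ and $x_0\in K+C$.

\smallskip
Since $f=+\infty$ outside $\overline U$, Steps~1 and~3 give \eqref{eq:form}.
\end{proof}

\subsection{From the Structure to Unique Representation}

Let $\Hf$ be the set of convex lsc functions $h:X\times X^*\to\Rinf$ with $h\le\pr{\cdot}{\cdot}$ on $G$. It contains $\F_{\partial f}$.

\begin{Lem}\label{lem:upper}
If $h\le\Phi_f$ for all $h\in\Hf$, then $\partial f$ is uniquely representable.
\end{Lem}

\begin{proof}
If $F_{\partial f}(y,y^*)$ is finite, then $(x,x^*)\mapsto\pr{x}{y^*}+\pr{y}{x^*}-F_{\partial f}(y,y^*)$ belongs to $\Hf$ by \eqref{eq:F}. Consequently
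\[
F_{\partial f}(y,y^*)\ge\sup_{x,x^*}\bigl\{\pr{x}{y^*}-f(x)+\pr{y}{x^*}-f^*(x^*)\bigr\}=\Phi_f(y,y^*).
\]
Every $h\in\F_{\partial f}$ therefore satisfies $\Phi_f\le F_{\partial f}\le h\le\Phi_f$.
\end{proof}

Upper bounds on $h$ come from rays in $G$, through the classical fact that the asymptotic slope of a convex lsc function does not depend on the base point \cite[Section~8]{RockBook}.

\begin{Lem}\label{lem:ray}
Let $h\in\Hf$ and $(x,x^*)\in X\times X^*$.
\begin{itemize}
\item[\rm(a)] If $(a+sd,a^*)\in G$ for all $s\ge0$, then $h(x+d,x^*)\le h(x,x^*)+\pr{d}{a^*}$.
\item[\rm(b)] If $(a,a^*+su^*)\in G$ for all $s\ge0$, then $h(x,x^*+u^*)\le h(x,x^*)+\pr{a}{u^*}$.
\end{itemize}
\end{Lem}

\begin{proof}
For (a), let $t\downarrow0$ in
\[
h\bigl((1-t)(x,x^*)+t(a+d/t,a^*)\bigr)\le(1-t)h(x,x^*)+\pr{ta+d}{a^*}.
\]
Part (b) is symmetric.
\end{proof}

\begin{Prop}\label{prop:suf}
Let $K\subseteq X$ and $\V\subseteq X^*$ be nonempty with $\V\perp K$. Let $C\subseteq X$ and $N\subseteq X^*$ be cones such that $f=\sigma_\V$ on $K+C$ and $f^*=\sigma_K$ on $\V+N$. Then $h(x,x^*)\le\Phi_f(x,x^*)$ whenever
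\[
h\in\Hf,\qquad x\in(K+C)\cap\dom\partial f,\qquad x^*\in(\V+N)\cap\im\partial f.
\]
\end{Prop}

\begin{proof}
Write $x=k+d$ and $x^*=v^*+u^*$ according to these sums, and choose $a,a^*$ with $(x,a^*),(a,x^*)\in G$. By orthogonality,
\[
f(k+sd)=sf(x),\qquad f^*(v^*+su^*)=sf^*(x^*)\qquad(s\ge0).
\]
So the functions $s\mapsto D(k+sd,a^*)$ and $s\mapsto D(a,v^*+su^*)$ are affine on $[0,\infty)$. Being nonnegative and zero at $s=1$, they vanish identically. Thus both rays lie in $G$, and the vanishing of the slopes gives $\pr{d}{a^*}=f(x)$ and $\pr{a}{u^*}=f^*(x^*)$. Also $D(k,v^*)=0$, so $h(k,v^*)\le\pr{k}{v^*}=0$. By Lemma~\ref{lem:ray},
\[
h(x,x^*)\le h(k,v^*)+\pr{d}{a^*}+\pr{a}{u^*}\le f(x)+f^*(x^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
Proposition~\ref{prop:nec} gives (i)$\Rightarrow$(ii). Assume (ii). After translating and subtracting an affine function, we have
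\begin{equation}\label{eq:normal}
f=\sigma_\V+i_{\overline{K+C}},\qquad 0\in K,\qquad \V\perp K.
\end{equation}
The conjugates of the two summands are $i_\V$ and $\sigma_K+i_{C^\circ}$. As observed in \cite{AD}, the invariance of $\sigma_K$ under translation by elements of $\V$ gives
\begin{equation}\label{eq:conv}
i_\V\,\square\,(\sigma_K+i_{C^\circ})=\sigma_K+i_{\V+C^\circ}.
\end{equation}
Both summands in \eqref{eq:normal} are finite and continuous on $U$, so \eqref{eq:conv} equals $f^*$ by (F3). Proposition~\ref{prop:suf}, with $N=C^\circ$, shows that every $h\in\Hf$ satisfies $h\le\Phi_f$ on
\[
\bigl(U\cap(K+C)\bigr)\times\bigl(\Omega\cap\im\partial f\bigr).
\]
This set is dense in $U\times\Omega$, by the inclusion $U\subseteq\overline{K+C}$ and by (F2). Lemma~\ref{lem:dense} extends the inequality to $\overline U\times\overline\Omega\supseteq\dom\Phi_f$, and Lemma~\ref{lem:upper} gives (i).
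\end{proof}

\begin{Rem}
The proof of (ii)$\Rightarrow$(i) does not use the RNP. Moreover, neither implication requires a norm-closed convex set to be $w^*$-closed. In nonreflexive spaces this point needs care if $C$ is obtained as the polar of a cone in $X^*$, or if the greatest element of $\F_{\partial f}$ is obtained by conjugating $F_{\partial f}$.
\end{Rem}

\subsection{Finite Dimensions}

The following is \cite[Theorem~4.18]{AD}. We write $\rint$ for the relative interior.

\begin{Thm}
If $X$ is a finite-dimensional Euclidean space, conditions {\rm(i)} and {\rm(ii)} of Theorem~B are equivalent for every proper convex lsc function $f$.
\end{Thm}

\begin{proof}
(i)$\Rightarrow$(ii). We may assume that $(0,0)\in G$. Let $L$ and $M$ be the linear spans of $\dom f$ and $\dom f^*$. The function $f=f^{**}$ is invariant under translation by $M^\perp$. Hence $M^\perp\subseteq L$, and $X$ is the orthogonal sum of $X_0=L\cap M$, $M^\perp$ and $L^\perp$. With $f_0=f|_{X_0}$,
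\[
f(x_0,x_1,x_2)=f_0(x_0)+i_{\{0\}}(x_2),\qquad f^*(y_0,y_1,y_2)=f_0^*(y_0)+i_{\{0\}}(y_1).
\]
The convex sets $\dom f_0$ and $\dom f_0^*$ contain $0$ and span $X_0$, so they have interior points in $X_0$. The graph $G$ consists of the pairs $((a_0,a_1,0),(a_0^*,0,a_2^*))$ with $a_0^*\in\partial f_0(a_0)$. Restricting $F_{\partial f}=\Phi_f$ to $X_0\times X_0$ therefore gives $F_{\partial f_0}=\Phi_{f_0}$. Proposition~\ref{prop:nec} provides sets $K,C,\V$ for $f_0$, and then $K$, $C+M^\perp$, $\V$ serve for $f$.

(ii)$\Rightarrow$(i). Assume \eqref{eq:normal} and put $N=C^\circ\cap\dom\sigma_K$. By (F3), $f^*$ is the lsc envelope of \eqref{eq:conv}, that is, of $\sigma_K+i_{\V+N}$. So $f^*\ge\sigma_K+i_{\overline{\V+N}}$, and Lemma~\ref{lem:dense}, applied in the span of $\V+N$, gives
\[
f^*=\sigma_K+i_{\overline{\V+N}}.
\]
Conjugating in the same way, we see that $f$ is the lsc envelope of $\sigma_\V+i_{K+N^\circ}$. Thus $f=\sigma_\V$ on $K+N^\circ$. Taking the lsc envelope of a proper convex function does not change the relative interior of its domain, so
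\[
\rint(\dom f)\subseteq K+N^\circ,\qquad \rint(\dom f^*)\subseteq\V+N.
\]
Subgradients exist at relative interior points. Proposition~\ref{prop:suf}, with the cones $N^\circ$ and $N$, therefore gives $h\le\Phi_f$ on $\rint(\dom\Phi_f)$ for every $h\in\Hf$. Apply Lemma~\ref{lem:dense} in the span of $\dom\Phi_f$, and then Lemma~\ref{lem:upper}.
\end{proof}

\subsection{The Assumptions of Theorem~B}

Suppose that $f$ satisfies (ii) and that $k+d\in\dom f$, with $k\in K$ and $d\in C$. Then \eqref{eq:form} shows that $k+\R_+d\subseteq\dom f$. Consequently,
\begin{equation}\label{eq:bdd}
(K+C)\cap\dom f=K\qquad\text{if $\dom f$ is bounded.}
\end{equation}
Note also that $f$ agrees on $K$ with a continuous affine function.

\begin{Ex}[The RNP cannot be omitted]
This example is suggested by the Daugavet property of $L^1$; see \cite{KSSW}. Let $B$ be the closed unit ball of $X=L^1[0,1]$, and let $f=\|\cdot\|_1+i_B$. Then $f^*(x^*)=\max\{\|x^*\|_\infty-1,0\}$, so both domains have interior points. If (ii) held, $K+C$ would be dense in the open unit ball, and \eqref{eq:bdd} would give $K=B$. This is impossible, since $f$ is not affine on $B$.

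To prove (i), let $h\in\Hf$, $x\in B$ and $\|v^*\|_\infty\le1$. Split $[0,1]$ into intervals $I_1,\dots,I_n$ with $\int_{I_j}|x|=\|x\|_1/n$. Put $a_j=nx\mathbf 1_{I_j}$, and let $a_j^*$ equal $\sign x$ on $I_j$ and $v^*$ elsewhere. Then $(a_j,a_j^*)\in G$ and $\pr{a_j}{a_j^*}=\|x\|_1$. The average of these $n$ pairs is $(x,v^*+(\sign x-v^*)/n)$, so letting $n\to\infty$ gives $h(x,v^*)\le\|x\|_1$.

Next let $x^*$ be a simple function with $\rho=\|x^*\|_\infty>1$. Then $v^*=x^*/\rho$ attains its norm at a unit vector $a$, and $(a,sv^*)\in G$ for all $s\ge1$. Lemma~\ref{lem:ray}(b) gives
\[
h(x,x^*)\le h(x,v^*)+\rho-1\le\Phi_f(x,x^*).
\]
Simple functions are dense in $L^\infty$ and $f^*$ is continuous, so $h\le\Phi_f$ everywhere. Lemma~\ref{lem:upper} gives (i).
\end{Ex}

\begin{Ex}[Neither interiority assumption can be omitted]
On $X=\ell^2$, with unit vectors $e_n$, consider the continuous convex function
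\[
f(x)=\sum_{n\ge1}2^{-n}|x_n-1|.
\]
Its conjugate equals $\sum_ny_n$ on the compact set $Q=\{y:|y_n|\le2^{-n}\text{ for all }n\}$, and $+\infty$ elsewhere.

Let $h\in\Hf$, and let $(x,y)\in\ell^2\times Q$ satisfy $x_n=0$ and $y_n=-2^{-n}$ for all $n>m$. Put $k=e_1+\dots+e_m$ and take $a^*\in\partial f(x)$. Coordinate by coordinate, we see that $(k,y)\in G$ and that $(k+s(x-k),a^*)\in G$ for $s\ge0$. By Lemma~\ref{lem:ray}(a),
\[
h(x,y)\le\pr{k}{y}+\pr{x-k}{a^*}=\bigl(f(k)+f^*(y)\bigr)+\bigl(f(x)-f(k)\bigr)=\Phi_f(x,y).
\]
Every point of $\ell^2\times Q$ is a limit of such pairs, and $\Phi_f$ is continuous relative to $\ell^2\times Q$. By Lemma~\ref{lem:upper}, $\partial f$ is uniquely representable. Exchanging the two variables shows that its inverse $\partial f^*$ is uniquely representable too.

If $f$ satisfied (ii), then, being finite everywhere, it would be affine on each ray from $\hat x$. But $s\mapsto f(\hat x+se_n)$ has a corner at $s=1-\hat x_n$, which is positive for large $n$. If $f^*$ satisfied (ii), then $K\subseteq Q$ would be compact and $K+C$ closed, so \eqref{eq:bdd} would give $K=Q$. Then $\sum_ny_n=\pr{y}{\bar x^*}+c$ on $Q$, which forces $\bar x^*=(1,1,\dots)\notin\ell^2$.

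Thus $f$ and $f^*$ satisfy (i) but not (ii), and each violates exactly one of the two interiority assumptions.
\end{Ex}

\end{document}
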